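\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bt}{\mathbf{t}}

\title[Wilson loops and twists along a separating curve]{Large $N$ limit of Wilson loops on orientable closed surfaces by twisting along a separating curve}
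\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dahlqvist's theorem that, under the $U(N)$ or $SU(N)$ Yang--Mills measure on a closed orientable surface of genus at least two, every Wilson loop converges in probability as $N\to\infty$. The limit is the planar master field of the lifted loop for a contractible loop, and zero otherwise. We cut the surface along a separating curve. Each side has a bounded density with respect to a family of independent matrices, and one integration by parts shows that the two sides are asymptotically free with amalgamation over the holonomy of the curve. This treats all loops at once. No Makeenko--Migdal equations, Weingarten calculus, Schur--Weyl duality or estimates on shortest words are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a surface $\Sigma$ with an area measure and a compact matrix group $G$, the two-dimensional Yang--Mills measure attaches a random matrix $h_\ell\in G$ to each loop $\ell$ of $\Sigma$, in a way compatible with concatenation \cite{LevHol}. Singer \cite{Singer} asked for the limit of the Wilson loops $W_\ell=\frac1N\Tr(h_\ell)$ when $G$ is $U(N)$ or $SU(N)$ and $N\to\infty$. This limit is called the master field. It was constructed for the plane in \cite{Xu,AS,LevMF} and for the sphere in \cite{DN}; see also \cite{Hall}. Dahlqvist and Lemoine \cite{DLI,DLII} settled the torus, and conjectured that on every closed orientable surface of higher genus
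\[
W_\ell\longrightarrow
\begin{cases}
\text{the planar master field of $\tilde\ell$}&\text{if $\ell$ is contractible,}\\
0&\text{otherwise,}
\end{cases}
\]
where $\tilde\ell$ is a lift of $\ell$ to the universal cover. Dahlqvist \cite{Dah} proved this conjecture, building on Magee's work on random representations of surface groups \cite{MageeI,MageeII}. The purpose of this text is to prove the same theorem by a different and much shorter argument.

Cut $\Sigma$ along a simple closed curve which leaves a handle on each side, and call $\beta$ the holonomy of this curve. Loops that stay on one side are understood by absolute continuity, as in \cite{DLI}. The difficulty lies with loops that cross the curve many times.

To handle them, conjugate all holonomies on one side by $e^{sX}$, where $X\in\mathfrak u(N)$. This changes the Yang--Mills weight of a single face adjacent to the curve, at a rate governed by $X-\beta X\beta^{-1}$. Now replace $X$ by
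\[
\sum_{|k|<L}\Big(1-\frac{|k|}{L}\Big)\beta^{-k}X\beta^{k}.
\]
The conjugates of a traceless matrix by the powers of $\beta$ are nearly orthogonal when $N$ is large, so the change of weight becomes of order $L^{-1/2}$. The twist is then an approximate symmetry of the measure. Its Schwinger--Dyson equation says that the two sides are asymptotically free with amalgamation over $\beta$. This rule determines the limit of every Wilson loop, and reading it on the Bass--Serre tree of the splitting gives the planar master field of the universal cover.

\section{Definitions and main results}

\subsection{Heat kernel on (special) unitary groups}

Throughout, $N\ge2$ and $G=G_N$ is $U(N)$ or $SU(N)$, with Lie algebra $\mathfrak g$ and Haar probability measure $dx$. We write $\tr=\frac1N\Tr$ and $\|P\|_2=\tr(P^*P)^{1/2}$, and we give $\mathfrak u(N)\supset\mathfrak g$ the inner product $\langle X,Y\rangle=N\Tr(XY^*)$. A sum $\sum_X$ always runs over an orthonormal basis of $\mathfrak u(N)$, \emph{also when $G=SU(N)$}. From $\sum_XX_{ij}X_{kl}=-\frac1N\delta_{il}\delta_{jk}$ we get, for all matrices $P,Q$,
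\begin{equation}\label{eq:magic}
\sum_X\tr(XPXQ)=-\tr(P)\tr(Q),\qquad \sum_X\tr(XP)\tr(XQ)=-\frac{\tr(PQ)}{N^2}.
\end{equation}

The heat kernel $p_t$ is the fundamental solution of $\partial_t=\frac12\Delta$ on $G$. It is smooth, positive, central and invariant by inversion, and $p_t=\sum_\alpha d_\alpha e^{-t\mfc_\alpha/2}\chi_\alpha$. Here $\chi_\alpha$ is the irreducible character of dimension $d_\alpha$ and highest weight $\alpha_1\ge\dots\ge\alpha_N$ in $\Z^N$, taken modulo constant vectors for $SU(N)$. If $\bar\alpha$ is the mean of the $\alpha_i$, then
\begin{equation}\label{eq:casimir}
\mfc_\alpha=\frac1N\sum_{i<j}(\alpha_i-\alpha_j)+\frac1N\sum_i(\alpha_i-\bar\alpha)^2+\epsilon\,\bar\alpha^2,
\end{equation}
with $\epsilon=1$ for $U(N)$ and $\epsilon=0$ for $SU(N)$.

Define $\xi_t:G\to\mathfrak g$ by $\langle\xi_t(x),Y\rangle=\frac{d}{ds}\big|_{s=0}\log p_t(e^{sY}x)$ for $Y\in\mathfrak g$. A bi-invariant metric has non-negative Ricci curvature, so the Li--Yau inequality \cite[Theorem 1.1]{LY} applies and reads $|\nabla\log p_t|^2-2\partial_t\log p_t\le\dim(G)/t$. Integrating it against $p_t$, and using $\dim G\le N^2$, gives
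\begin{equation}\label{eq:fisher}
\int_G\|\xi_t(x)\|_2^2\,p_t(x)\,dx\le\frac1t .
\end{equation}

\subsection{Maps and the discrete Yang--Mills measure}

Let $\Sigma$ be a closed, connected, orientable surface. A \emph{map} $\Gbb$ on $\Sigma$ is a finite connected graph $\cG$ embedded in $\Sigma$ whose faces are open discs. An \emph{area vector} $\bt=(t_f)$ gives a positive number to each face. A configuration assigns $h_e\in G$ to each oriented edge, with $h_{e^{-1}}=h_e^{-1}$. The holonomy of a path is $h_{e_1\cdots e_n}=h_{e_1}\cdots h_{e_n}$, and the Wilson loop of a loop $\ell$ is $W_\ell=\tr(h_\ell)$. With $dh$ the product of the Haar measures over the edges, the Yang--Mills measure is the probability measure
\begin{equation}\label{eq:YM}
\PP(dh)=\frac1Z\prod_fp_{t_f}(h_{\partial f})\,dh .
\end{equation}
By the semigroup property, refining the map and sharing the area of each face among its pieces does not change the law of $h_\ell$ \cite{LevHol}.

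Fix a vertex $o$. Holonomy is a homomorphism from the free group $\pi_1(\cG,o)$ to $G$. A \emph{lasso} of a face $f$ is an element of $\pi_1(\cG,o)$ freely homotopic in $\cG$ to $\partial f$ or to its reverse. We shall use the following fact.
\begin{itemize}
\item[(H)] Under $dh$, the holonomies of any free basis of $\pi_1(\cG,o)$ are independent and Haar distributed.
\end{itemize}
This is clear for the basis given by a spanning tree, and it is preserved by Nielsen moves, which connect any two bases.

\subsection{Continuum Yang--Mills measure}

Let $\Sigma$ carry a Riemannian metric. Paths of finite length $\gamma_n$ \emph{converge with fixed endpoints} to $\gamma$ if they have the same endpoints as $\gamma$, converge uniformly to it up to reparametrisation, and their lengths converge to its length. Every path of finite length is such a limit of piecewise geodesic paths, and every piecewise geodesic path is traced in a map with piecewise geodesic edges \cite[Chapter 1]{LevHol}.

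The continuum Yang--Mills measure of \cite{LevHol} is the law of a multiplicative process $(h_\gamma)$ indexed by paths of finite length. Its restriction to a map with edges of finite length is \eqref{eq:YM}, with Riemannian areas. Moreover $h_{\gamma_n}\to h_\gamma$ in probability when $\gamma_n\to\gamma$ with fixed endpoints. Its construction rests on the following result.

\begin{thm}[{\cite[Theorem 3.3.1]{LevHol}}]\label{thm:ext}
Let $(\mathscr G,d)$ be a complete metric group in which translations and inversion are isometries. Let $H$ be a multiplicative function from the piecewise geodesic paths of $\Sigma$ to $\mathscr G$. Assume there is $c>0$ such that $d(1,H(\gamma))\le c\sqrt t$ for every simple piecewise geodesic loop $\gamma$ of length at most $1/c$ bounding a disc of area $t$. Then $H$ has a unique multiplicative extension to paths of finite length that is continuous for convergence with fixed endpoints.
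\end{thm}

\subsection{Freeness and the planar master field}

Let $\tau$ be a normalised trace on a group algebra. Unital subalgebras are \emph{free} if $\tau(q_1\cdots q_n)=0$ whenever each $q_i$ has trace zero and lies in one of them, with consecutive $q_i$ taken from different ones. Subgroups or group elements are free if the algebras they generate are. Here ``free under $\tau$'' always has this probabilistic meaning. Freeness determines mixed moments from individual laws. It is also associative: if free subalgebras are each generated by a free family, the union of these families is free \cite[Section 2.5]{VDN}. We write $\nu_t$ for the law of the free unitary Brownian motion at time $t$.

\begin{thm}[\cite{Voi91,Biane,Xu,CS,LevMF}]\label{thm:free}
Substitute independent matrices of $G_N$ for the generators $u_1,\dots,u_p,x_1,\dots,x_q$ of a free group, where $u_i$ is Haar distributed and $x_j$ has density $p_{t_j}$. Then for each word $w$, $\tr(w)$ converges in probability to a constant $\tau(w)$. The trace $\tau$ vanishes on non-trivial words in the $u_i$, each $x_j$ has law $\nu_{t_j}$, and the subgroups $\langle u_1,\dots,u_p\rangle,\langle x_1\rangle,\dots,\langle x_q\rangle$ are free under $\tau$.
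\end{thm}

The case of $SU(N)$ follows from that of $U(N)$. Indeed, the $U(N)$ model is obtained from the $SU(N)$ model by multiplying each matrix by an independent phase, which is uniform for $u_i$ and tends to $1$ for $x_j$. The uniform phases cancel in $w$ unless some $u_i$ has non-zero total exponent. In that case $\tau(w)=0$, and phases do not affect $|\tr(w)|$.

Let $\cH$ be a finite connected graph in the plane, with areas on its bounded faces. The planar Yang--Mills measure is \eqref{eq:YM} with the product restricted to bounded faces. The group $\pi_1(\cH)$ has bases made of one lasso $x_f$ for each bounded face. By (H), the holonomies of any such basis are independent, with densities $p_{t_f}$. Hence Wilson loops converge in probability to a trace $\tau_\cH$, the \emph{planar master field}, and
\begin{itemize}
\item[(P)] for every basis $(x_f)$ of $\pi_1(\cH)$ made of one lasso per bounded face, the $x_f$ are free under $\tau_\cH$, with laws $\nu_{t_f}$.
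\end{itemize}
The value $\tau_\cH(\ell)$ does not change when $\cH$ is enlarged. The planar master field extends to loops of finite length, continuously for convergence with fixed endpoints \cite{LevMF}. It is carried to any Riemannian plane by area-preserving charts on relatively compact discs; see \cite[Section 1.1]{DLII}.

\subsection{Large $N$ limit of Wilson loops}

Assume that $\Sigma$ has genus $g\ge2$. Its universal cover $\tilde\Sigma$ is a plane, to which we lift maps, areas and metrics. For a loop $\ell$ of $\Sigma$ with lift $\tilde\ell$, set $\Phi(\ell)=0$ if $\ell$ is not contractible, and otherwise let $\Phi(\ell)$ be the planar master field of $\tilde\ell$. For a contractible loop in a map this means $\Phi(\ell)=\tau_\cH(\tilde\ell)$, where $\cH$ is any finite connected subgraph of the lifted graph $\tilde\cG$ containing $\tilde\ell$, and each bounded face of $\cH$ has the total area of the faces of $\tilde\Gbb$ inside it.

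The next two statements are the main theorems of \cite{Dah}.

\begin{thm}\label{thm:discrete}
Let $G_N$ be $U(N)$ or $SU(N)$. For every map $\Gbb$ of genus $g\ge2$, every area vector and every loop $\ell$ of $\Gbb$,
\[
\lim_{N\to\infty}\EE\big[|W_\ell-\Phi(\ell)|\big]=0 .
\]
\end{thm}

\begin{thm}\label{thm:continuous}
The same convergence holds under the continuum Yang--Mills measure, for every closed orientable Riemannian surface of genus $g\ge2$ and every loop $\ell$ of finite length.
\end{thm}

\begin{rmk}
In \cite{Dah} the limit is expressed with any covering in which a lift of $\ell$ lies in an open disc, and is zero if this lift is not closed. Such a disc lifts homeomorphically to $\tilde\Sigma$, so this limit is $\Phi(\ell)$. Since $|W_\ell|\le1$, convergence in probability, in $L^1$ and in $L^2$ are equivalent.
\end{rmk}

The proof in \cite{Dah} has three parts. The Makeenko--Migdal reduction of \cite{DLII} leads from arbitrary loops to almost shortest ones. The character expansion of their second moment is truncated using L\'evy's formula \cite{LevIRF} and estimates on the Witten zeta function. Each remaining term is written as a sum over surfaces by Koike--Schur--Weyl duality and Weingarten calculus, and their Euler characteristic is bounded by a refinement of Dehn's algorithm, following \cite{MageeII}. We use none of these steps. That method also gives results which ours does not: a second moment bound of order $N^{-2}$ for shortest loops, and convergence under the Atiyah--Bott--Goldman measure, where the total area is zero.

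Our argument owes the following to earlier work. The comparison with independent matrices through a bounded partition function comes from \cite{Lem,DLI}, and Section \ref{sec:decomp} is a short version of that argument. Twists along a simple curve are Goldman's \cite{Goldman}. The link between infinitesimal conjugation and freeness is that of Voiculescu's liberation gradient \cite{Voi99} and of the Schwinger--Dyson equations for unitary matrices \cite{CGM}. Freeness with amalgamation is obtained from conjugation by unitaries commuting with a finite-dimensional algebra in \cite{BDJ}, and similarly in \cite{BGH}. Slowly varying cut-offs are familiar from proofs of the Mermin--Wagner theorem, such as \cite{Pfister}. The passage to loops of finite length follows \cite{LevMF,CDG,DN}. What we believe to be new is the asymptotic freeness with amalgamation of the Yang--Mills field across a curve, Proposition \ref{prop:amalg}, and its use to treat all loops together.

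\subsection*{Outline of the paper}
Section \ref{sec:decomp} cuts the surface and finds the limit on each side. Section \ref{sec:ibp} contains the integration by parts. Section \ref{sec:limit} identifies the limit and proves Theorems \ref{thm:discrete} and \ref{thm:continuous}.

\section{Decomposition of the discrete Yang--Mills measure}\label{sec:decomp}

\subsection{A uniform bound on densities}

\begin{lem}\label{lem:density}
For $t>0$, the quantity $M(t)=\sup_N\sum_\alpha e^{-t\mfc_\alpha/2}$ is finite. Consider a product of $k\ge1$ commutators of Haar matrices and of heat kernel distributed matrices whose times add up to $t$, all these matrices being independent. This product has a continuous density $\psi_{k,t}$ on $G$, with
\[
\psi_{k,t}\le M(t)\qquad\text{and}\qquad\psi_{k,t}(1)\ge1 .
\]
\end{lem}

\begin{proof}
Set $m_i=\alpha_i-\alpha_{i+1}\ge0$. Since $\sum_{i<j}(\alpha_i-\alpha_j)=\sum_ii(N-i)m_i$, formula \eqref{eq:casimir} gives
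\[
\mfc_\alpha\ge\frac12\sum_{i=1}^{N-1}\min(i,N-i)\,m_i+\epsilon\,\bar\alpha^2 .
\]
The $m_i$ determine $\alpha$ for $SU(N)$. For $U(N)$ they leave $\bar\alpha$ free to run over a coset of $\Z$. Hence
\[
M(t)\le2\Big(\sum_{n\ge0}e^{-tn^2/2}\Big)\prod_{i\ge1}\big(1-e^{-ti/4}\big)^{-2}<\infty .
\]
In the representation $\alpha$, a commutator of independent Haar matrices has mean $d_\alpha^{-2}\,\mathrm{Id}$, by Schur orthogonality, and a matrix of density $p_s$ has mean $e^{-s\mfc_\alpha/2}\,\mathrm{Id}$. So $\psi_{k,t}=\sum_\alpha d_\alpha^{1-2k}e^{-t\mfc_\alpha/2}\chi_\alpha$. The upper bound follows from $|\chi_\alpha|\le d_\alpha$. At the identity all terms are positive, and the trivial representation contributes $1$.
\end{proof}

\subsection{Cutting along a separating curve}\label{sec:cut}

Fix $\Gbb$, $\bt$ and a base vertex $o$. Call the faces $f_0,\dots,f_m$ and their areas $t_0,\dots,t_m$. Adding two small loop edges inside a face changes neither the law of $W_\ell$ nor $\Phi(\ell)$, so we may assume $m\ge2$.

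Removing a point from each face leaves a surface that deformation retracts onto $\cG$. By the classification of surfaces (see also \cite[Section 2.4]{LevHol}), the group $\FF=\pi_1(\cG,o)$ therefore has generators $a_1,b_1,\dots,a_g,b_g,x_0,\dots,x_m$, with $x_j$ a lasso of $f_j$, subject to the single relation
\begin{equation}\label{eq:relation}
x_0=\beta\beta',\qquad\text{where}\quad\beta=x_1[a_1,b_1],\quad\beta'=[a_2,b_2]\cdots[a_g,b_g]\,x_2\cdots x_m .
\end{equation}
The tuples
\[
\omega=(a_1,b_1,x_1),\qquad\omega'=(a_2,b_2,\dots,a_g,b_g,x_2,\dots,x_m)
\]
together form a free basis of $\FF$. The two \emph{sides} are the subgroups
\[
A=\langle\omega\rangle,\qquad B=\langle\omega',x_0\rangle=\langle\omega',\beta\rangle .
\]
They generate $\FF$, and both contain $C=\langle\beta\rangle$.

Let $w\mapsto\bar w$ be the projection of $\FF$ onto $\Gamma=\pi_1(\Sigma,o)$, and let $K$ be its kernel. The group $\Gamma$ is obtained by setting all $x_j=1$. Thus
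\begin{equation}\label{eq:amalgam}
\Gamma=\bar A*_{\bar C}\bar B,
\end{equation}
where $\bar A$ is the free group on $\bar a_1,\bar b_1$, the group $\bar B$ is the free group on $\bar a_2,\dots,\bar b_g$, and $\bar C$ is infinite cyclic. In particular $\beta^k\notin K$ for $k\ne0$.

From now on an element of $\FF$ also stands for its holonomy. By linearity, $y\in\C[\FF]$ stands for a random matrix, and we set $W(y)=\tr(y)$. The operator norm of this matrix is at most the sum $|y|$ of the moduli of the coefficients of $y$. Whenever $W(y)$ converges in probability to a constant, we call this constant $\tau(y)$.

Let $\mu$ and $\mu'$ be the laws of $\omega$ and $\omega'$ when all entries are independent, the $a_i,b_i$ being Haar distributed and $x_j$ having density $p_{t_j}$. By (H), the Yang--Mills law of $(\omega,\omega')$ is
\begin{equation}\label{eq:law}
\frac1Z\,p_{t_0}(\beta\beta')\,\mu(d\omega)\,\mu'(d\omega') .
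\end{equation}

\begin{lem}\label{lem:marginals}
There is $\kappa<\infty$, independent of $N$, such that the Yang--Mills laws of $(\omega,x_0)$ and of $(\omega',x_0)$ are bounded by $\kappa$ times the product measures
\[
\PP_A=\mu\otimes p_{t_0}(x)dx\qquad\text{and}\qquad\PP_B=\mu'\otimes p_{t_0}(x)dx,
\]
respectively.
\end{lem}

\begin{proof}
By Lemma \ref{lem:density}, $\beta$ has density $\psi=\psi_{1,t_1}$ under $\mu$, and $\beta'$ has density $\psi'=\psi_{g-1,t_2+\dots+t_m}$ under $\mu'$. Also $Z=\psi_{g,t_0+\dots+t_m}(1)\ge1$. Integrating out $\omega'$ in \eqref{eq:law} and changing variable from $\beta'$ to $x_0=\beta\beta'$, we see that $(\omega,x_0)$ has density $Z^{-1}\psi'(\beta^{-1}x_0)$ with respect to $\PP_A$. Likewise $(\omega',x_0)$ has density $Z^{-1}\psi(x_0\beta'^{-1})$ with respect to $\PP_B$. Take $\kappa=\max(M(t_1),M(t_2))$.
\end{proof}

\subsection{Wilson loops on one side}

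For a side $S\in\{A,B\}$, let $S_0$ be the subgroup generated by the letters $a_i,b_i$ of that side. It projects isomorphically onto $\bar S$. Set $K_S=K\cap S$, $J_A=\{1\}$ and $J_B=\{0,2,\dots,m\}$.

\begin{lem}\label{lem:side}
Let $S$ be a side. Then $\tau(w)$ exists for all $w\in S$, and vanishes if $w\notin K$. The elements $sx_js^{-1}$, for $s\in S_0$ and $j\in J_S$, generate $K_S$. They are free under $\tau$, with laws $\nu_{t_j}$.
\end{lem}

\begin{proof}
Under $\PP_S$ the generators of $S$ are as in Theorem \ref{thm:free}. By Lemma \ref{lem:marginals}, the convergence in probability given by that theorem also holds under the Yang--Mills measure, with the same limit $\tau$.

Moving the letters of $S_0$ to the right, we can write any $w\in S$ as $ks$, where $s\in S_0$ and $k$ is a product of conjugates of the $x_j^{\pm1}$ by elements of $S_0$. We have $w\in K$ if and only if $s=1$. This proves the claim on generators. Now consider
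\[
q=(s_1q_1s_1^{-1})\cdots(s_nq_ns_n^{-1})\,s,\qquad n\ge0,
\]
where $s,s_i\in S_0$, each $q_i$ is a Laurent polynomial in $x_{j_i}$ with $\tau(q_i)=0$, and $(s_i,j_i)\ne(s_{i+1},j_{i+1})$. Delete those factors $s_1$, $s_i^{-1}s_{i+1}$, $s_n^{-1}s$ that equal $1$. What remains is a product of elements of trace zero from the free algebras $\C[S_0]$ and $\C[\langle x_j\rangle]$, with consecutive factors from different algebras. So $\tau(q)=0$, unless $n=0$ and $s=1$. The case $s=1$ is the freeness. For fixed $s\ne1$ these products span $\C[K_S]s$, so $\tau$ vanishes on $K_Ss$.
\end{proof}

In particular, both under the Yang--Mills measure and under $\PP_A$,
\begin{equation}\label{eq:haar}
W(\beta^k)\to0\quad\text{in probability, for every }k\ne0 .
\end{equation}

\section{Integration by parts and freeness with amalgamation}\label{sec:ibp}

\begin{defn}
An element $y$ of $\C[A]$ or $\C[B]$ is \emph{centred} if $\tau(y\beta^k)=0$ for all $k\in\Z$.
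\end{defn}

Centred elements stay centred when multiplied on either side by elements of $\C[C]$. For a side $S$, every $y\in\C[S]$ is the sum of a centred element and of
\[
\sum_{k\in\Z}\tau(y\beta^{-k})\,\beta^k\in\C[C].
\]
This sum is finite by Lemma \ref{lem:side}, since for $w\in S$ at most one $w\beta^{-k}$ lies in $K$.

The next statement is the heart of the proof. It says that the two sides are asymptotically free with amalgamation over $C$.

\begin{prop}\label{prop:amalg}
Let $n\ge1$ and let $y_1,\dots,y_n$ be centred elements taken alternately from $\C[A]$ and $\C[B]$, starting with either side. Then $W(y_1\cdots y_n)\to0$ in probability.
\end{prop}

It follows from a loop equation and a bound on its error terms. In the next two lemmas $n$ is even and $y=y_1\cdots y_n$, with $y_j\in\C[A]$ for odd $j$ and $y_j\in\C[B]$ for even $j$. We fix a finitely supported $\phi:\Z\to\R$ and set
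\[
\delta_k=\phi_k-\phi_{k-1},\qquad\|\delta\|^2=\sum_k\delta_k^2,\qquad\xi=\xi_{t_0}(x_0).
\]
For $w,w'\in\FF$, define the random variables
\begin{align*}
\Lambda&=\sum_k\phi_k\sum_{j=1}^n(-1)^j\,W(\beta^ky_1\cdots y_j)\,W(y_{j+1}\cdots y_n\beta^{-k}),\\
R&=\tr\Big(y\sum_k\delta_k\,\beta^{-k}\xi\beta^k\Big),\qquad
R_{w,w'}=\sum_k\delta_k\,W(\beta^kw)\,W(w'\beta^{1-k}).
\end{align*}
The point is that $\Lambda$ involves $\phi$, whereas $R$ and $R_{w,w'}$ involve only its increments.

\subsection{The loop equation}

\begin{lem}\label{lem:loop}
There are finitely many $c_i\in\C$ and $w_i,w_i'\in\FF$, independent of $N$ and $\phi$, such that, for fixed $\phi$,
\[
\EE\big[\overline{W(y)}\,\Lambda\big]=\EE\Big[\overline{W(y)}\Big(R-\sum_ic_iR_{w_i,w_i'}\Big)\Big]+O(N^{-2}).
\]
\end{lem}

\begin{proof}
For $X\in\mathfrak u(N)$, let $D_X$ be the derivative at $s=0$ along the flow which conjugates each entry of $\omega$ by $e^{sX}$ and fixes $\omega'$. This flow preserves $\mu\otimes\mu'$, for $SU(N)$ as well as for $U(N)$. Set
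\[
Y=\sum_k\phi_k\,\beta^ky\beta^{-k},\qquad F=\overline{W(y)} .
\]
The function $D_X\big(F\,\tr(XY)\,p_{t_0}(x_0)\big)$ has integral zero against $\mu\otimes\mu'$. Summing over $X$ and using \eqref{eq:law}, we get
\begin{equation}\label{eq:ibp}
-\EE\Big[F\sum_X\tr(X\,D_XY)\Big]=\EE\Big[F\sum_X\tr(XY)\,D_X\log p_{t_0}(x_0)\Big]+\EE\Big[\sum_X\tr(XY)\,D_XF\Big].
\end{equation}
We compute the three terms, from right to left.

The derivative $D_XF$ is a fixed linear combination of terms $\tr(Xw)$ with $w\in\FF$. By the second identity in \eqref{eq:magic}, the last term of \eqref{eq:ibp} is $O(N^{-2})$.

Next, $D_Xx_0=[X,\beta]\beta'=(X-\beta X\beta^{-1})x_0$, where $[X,\beta]=X\beta-\beta X$ and $X-\beta X\beta^{-1}$ lies in $\mathfrak{su}(N)\subset\mathfrak g$. Therefore $D_X\log p_{t_0}(x_0)=\langle\xi-\beta^{-1}\xi\beta,X\rangle$, and
\begin{align*}
\sum_X\tr(XY)\,D_X\log p_{t_0}(x_0)&=\tr\big((\xi-\beta^{-1}\xi\beta)Y\big)\\
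&=\sum_k\phi_k\,\tr\big(y(\beta^{-k}\xi\beta^k-\beta^{-k-1}\xi\beta^{k+1})\big)=R .
\end{align*}

For the left-hand side, let $D'_X=D_X-[X,\cdot\,]$. This derivation vanishes on $\C[A]$, so $D'_XY=\sum_k\phi_k\beta^k(D'_Xy)\beta^{-k}$. Since $\tr(X[X,Y])=0$, we may replace $D_XY$ by $D'_XY$ in \eqref{eq:ibp}. For even $j$ we have
\[
D'_Xy_j=y_jX-Xy_j+D_Xy_j .
\]
Write $y_j$ as a combination of words in $\omega'$ and $\beta$. Then $D_X$ acts only on the letters $\beta^{\pm1}$, through $D_X\beta=[X,\beta]$ and $D_X\beta^{-1}=-\beta^{-1}[X,\beta]\beta^{-1}$. By the Leibniz rule,
\[
D'_Xy=\sum_{j=1}^n(-1)^j\,y_1\cdots y_j\,X\,y_{j+1}\cdots y_n+\sum_ic_i\,w_i[X,\beta]w_i'
\]
for a finite family $(c_i,w_i,w_i')$ depending only on $y_1,\dots,y_n$. By the first identity in \eqref{eq:magic}, the first sum contributes $\Lambda$ to $-\sum_X\tr(XD'_XY)$. For the second sum, set $r_k=W(\beta^kw)W(w'\beta^{1-k})$. The same identity gives
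\[
-\sum_X\tr\big(X\beta^kw[X,\beta]w'\beta^{-k}\big)=r_k-r_{k+1},
\]
and $\sum_k\phi_k(r_k-r_{k+1})=R_{w,w'}$. The left-hand side of \eqref{eq:ibp} is thus $\EE[F(\Lambda+\sum_ic_iR_{w_i,w_i'})]$.
\end{proof}

\subsection{Second moment bound for the error terms}

\begin{lem}\label{lem:errors}
For all $w,w'\in\FF$,
\[
\limsup_{N\to\infty}\EE\big[|R_{w,w'}|^2\big]\le\|\delta\|^2\qquad\text{and}\qquad\limsup_{N\to\infty}\EE\big[|R|^2\big]\le\frac{\kappa|y|^2}{t_0}\,\|\delta\|^2 .
\]
\end{lem}

\begin{proof}
Write $R_{w,w'}=\tr\big(w\sum_k\theta_k\beta^k\big)$, where $\theta_k=\delta_kW(w'\beta^{1-k})$ satisfies $|\theta_k|\le|\delta_k|$. By the Cauchy--Schwarz inequality,
\[
|R_{w,w'}|^2\le\Big\|\sum_k\theta_k\beta^k\Big\|_2^2\le\sum_{k,l}|\delta_k\delta_l|\,|W(\beta^{l-k})| ,
\]
and the first bound follows from \eqref{eq:haar}.

For the second, $\sum_k\delta_k=0$, so we may replace $\xi$ in $R$ by its traceless part $\xi^\circ$. The matrix $\sum_k\delta_k\beta^{-k}\xi^\circ\beta^k$ is a function of $(\omega,x_0)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:marginals},
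\[
\EE\big[|R|^2\big]\le\kappa|y|^2\sum_{k,l}\delta_k\delta_l\,\EE_A\big[\tr\big((\xi^\circ)^*\beta^{k-l}\xi^\circ\beta^{l-k}\big)\big].
\]
Under $\PP_A$, the matrix $\beta$ is independent of $\xi^\circ$, and its law is invariant under conjugation by $U(N)$. The traceless matrices form an irreducible representation of $U(N)$. By Schur's lemma, the map $P\mapsto\EE_A[\beta^kP\beta^{-k}]$ acts on them as a scalar $\lambda_k$. Taking the trace of this map gives
\[
\lambda_k=\frac{N^2\,\EE_A\big[|W(\beta^k)|^2\big]-1}{N^2-1}.
\]
So $\lambda_0=1$, and $\lambda_k\to0$ for $k\ne0$ by \eqref{eq:haar}. The double sum above equals $\EE_A[\|\xi^\circ\|_2^2]\sum_{k,l}\delta_k\delta_l\lambda_{k-l}$, and $\EE_A[\|\xi^\circ\|_2^2]\le1/t_0$ by \eqref{eq:fisher}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amalg}]
We argue by induction on $n$. The case $n=1$ is part of the definition of a centred element.

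If $n\ge3$ is odd, $y_n$ and $y_1$ come from the same side. Write $y_ny_1=y'+q$ with $y'$ centred and $q\in\C[C]$. Then
\[
W(y_1\cdots y_n)=W(y'y_2\cdots y_{n-1})+W\big((qy_2)y_3\cdots y_{n-1}\big),
\]
and both terms tend to zero by induction.

If $n$ is even, a cyclic permutation lets us assume $y_1\in\C[A]$. Fix an integer $L\ge1$ and take
\[
\phi_k=\max\Big(0,\,1-\frac{|k|}L\Big),\qquad\text{so that}\quad\phi_0=1\quad\text{and}\quad\|\delta\|^2=\frac2L .
\]
Consider the finitely many terms of $\Lambda$, which are bounded uniformly in $N$. Those with $j<n$ tend to zero in probability by induction, because $\beta^ky_1$ is centred. Those with $j=n$ are $\phi_kW(\beta^ky)W(\beta^{-k})$, and they tend to zero for $k\ne0$ by \eqref{eq:haar}. The only remaining term is $W(y)$. Hence $\Lambda-W(y)\to0$ in $L^1$, and Lemmas \ref{lem:loop} and \ref{lem:errors} give
\[
\limsup_{N\to\infty}\EE\big[|W(y)|^2\big]\le|y|\Big(|y|\sqrt{\kappa/t_0}+\sum_i|c_i|\Big)\sqrt{\frac2L}.
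\]
Letting $L\to\infty$ completes the induction.
\end{proof}

\section{Convergence towards the planar master field}\label{sec:limit}

\subsection{Free lassos in the universal cover}

Lifting loops identifies $K$ with $\pi_1(\tilde\cG,\tilde o)$, where $\tilde o$ is a fixed lift of $o$. The group $\Gamma$ permutes the faces of $\tilde\Gbb$ above $f_j$ simply transitively. If $x_j$ lifts to a lasso of the face $\tilde f_j$, then $wx_jw^{-1}$ lifts to a lasso of $\bar w\tilde f_j$.

\begin{prop}\label{prop:lassos}
The limit $\tau(w)$ exists for all $w\in\FF$, and vanishes if $w\notin K$. The group $K$ is generated by a family $(x_f)$ made of one lasso for each face $f$ of $\tilde\Gbb$, and the $x_f$ are free under $\tau$, with laws $\nu_{t_f}$.
\end{prop}

\begin{proof}
We use the Bass--Serre tree of \eqref{eq:amalgam}; see \cite[Section I.4.1, Theorem 7]{Serre}. Its edges are the cosets $\gamma\bar C$, for $\gamma\in\Gamma$. The edge $\gamma\bar C$ joins the vertex $\gamma\bar A$, said to be of type $A$, to the vertex $\gamma\bar B$, of type $B$. Let $e_0=\bar C$.

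Choose for each edge $e$ an element $s_e\in\FF$ with $\bar s_e\in e$, so that $s_{e_0}=1$ and
\begin{equation}\label{eq:section}
s_e^{-1}s_{e'}\in S\quad\text{whenever $e$ and $e'$ meet at a vertex of type $S$.}
\end{equation}
This is done by induction on the distance to $e_0$. If $e$ is the edge closest to $e_0$ at a vertex of type $S$, every other edge there is $e'=\bar s_e\bar w\bar C$ for some $w\in S$, and we set $s_{e'}=s_ew$.

For a vertex $v$ of type $S$, let $K_v=s_eK_Ss_e^{-1}$, where $e$ is an edge at $v$. This does not depend on $e$, by \eqref{eq:section} and because $K_S$ is normal in $S$. Since $W$ is invariant by conjugation, $\tau$ is defined on $\C[K_v]$. Note that $s_e\beta^k\in K$ only when $(e,k)=(e_0,0)$.

\smallskip
\emph{Step 1: the subgroups $K_v$ generate $K$.} Let $K'\subset K$ be the group they generate, and let $\mathcal U=\bigcup_eK's_eC$. Take an edge $e$, a side $S$ and $w\in S$. Let $v$ be the endpoint of $e$ of type $S$. The edge $e'=\bar s_e\bar w\bar C$ also has $v$ as an endpoint. So $s_{e'}^{-1}s_ew$ lies in $S$ and projects into $\bar C$, which means that it lies in $K_SC$. Hence
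\[
s_ew\in s_{e'}K_SC=K_vs_{e'}C\subset\mathcal U .
\]
As $C\subset S$, this shows that $\mathcal U$ is stable under right multiplication by $A$ and by $B$. Thus $\mathcal U=\FF$, and $K=K\cap\mathcal U=K'$.

\smallskip
\emph{Step 2: a vanishing property.} Let $n\ge0$, let $v_1,\dots,v_n$ be vertices with $v_j\ne v_{j+1}$, and let $q_j\in\C[K_{v_j}]$ satisfy $\tau(q_j)=0$. We claim that for every edge $e$ and every $k\in\Z$,
\begin{equation}\label{eq:vanish}
W(q_1\cdots q_n\,s_e\beta^k)\to0\quad\text{in probability, unless }(n,e,k)=(0,e_0,0).
\end{equation}
For $n=0$ and $e=e_0$ this is \eqref{eq:haar}. Otherwise, travel in the tree along geodesics from the midpoint of $e_0$ to $v_1$, then to $v_2,\dots,v_n$, and finally to the midpoint of $e$. This walk makes $r\ge1$ visits to vertices, whose types alternate. Say that the $i$-th visit arrives by the edge $e_{i-1}$ and leaves by the edge $e_i$, so that $e_r=e$. Set $\zeta_i=q_j$ if this visit is the stop at $v_j$, and $\zeta_i=1$ if it is not a stop. Then
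\[
q_1\cdots q_n\,s_e=y_1\cdots y_r,\qquad y_i=\big(s_{e_{i-1}}^{-1}\zeta_is_{e_{i-1}}\big)\big(s_{e_{i-1}}^{-1}s_{e_i}\big).
\]
If the $i$-th vertex has type $S$, the first factor of $y_i$ lies in $\C[K_S]$ and the second in $S$. We check that $y_i$ is centred.
\begin{itemize}
\item If $e_{i-1}\ne e_i$, the second factor does not project into $\bar C$. Every $y_i\beta^l$ is then supported in $S\setminus K$, where $\tau$ vanishes by Lemma \ref{lem:side}.
\item If $e_{i-1}=e_i$, the walk turns back, which happens only at a stop. Then $y_i\in\C[K_S]$ and $\tau(y_i)=\tau(\zeta_i)=0$. For $l\ne0$, the element $y_i\beta^l$ is again supported in $S\setminus K$.
\end{itemize}
Proposition \ref{prop:amalg}, applied to $y_1,\dots,y_{r-1},y_r\beta^k$, now gives \eqref{eq:vanish}.

\smallskip
\emph{Step 3: conclusion.} By Step 1, and by subtracting traces from factors with an induction on length, $\C[K]$ is spanned by $1$ and the products $q_1\cdots q_n$ of Step 2. Also, $\FF$ is the union of the cosets $Ks_e\beta^k$. So \eqref{eq:vanish} shows that $\tau$ exists on $\FF$, that it vanishes outside $K$, and that the $K_v$ are free under $\tau$.

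For each vertex $v$, of type $S$, pick an edge $e$ at $v$. By Lemma \ref{lem:side}, the lassos
\[
(s_es)\,x_j\,(s_es)^{-1},\qquad s\in S_0,\ j\in J_S,
\]
generate $K_v$ and are free under $\tau$, with laws $\nu_{t_j}$. Taken over all $v$, they generate $K$, and they are free by associativity. Finally, $\bar s_e\bar s$ runs once through the coset $v$ as $s$ runs through $S_0$, and the vertices of a given type partition $\Gamma$. So this family contains exactly one lasso for each face of $\tilde\Gbb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Take for $o$ the base point of $\ell$. By Proposition \ref{prop:lassos}, $W_\ell\to\tau(\ell)$ in probability, and $\tau(\ell)=0=\Phi(\ell)$ if $\ell$ is not contractible.

Assume that $\ell$ is contractible, and write $\tilde\ell$ as a word $w$ in finitely many of the lassos $x_f$. Choose a finite connected subgraph $\cH$ of $\tilde\cG$ containing $\tilde\ell$ and the boundaries of the faces occurring in $w$. Add to it all edges lying in its bounded faces. The set $Q$ of bounded faces of $\cH$ is then a set of faces of $\tilde\Gbb$, and includes those occurring in $w$.

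Remove from $\tilde\Sigma$ one point of each face in $Q$. The result contains $\tilde\cG$ and deformation retracts onto $\cH$. This gives a homomorphism $\rho:K\to\pi_1(\cH,\tilde o)$ which is the identity on $\pi_1(\cH,\tilde o)$. It sends $x_f$ to a lasso of $f$ if $f\in Q$, and to $1$ otherwise. The elements $\rho(x_f)$, for $f\in Q$, therefore generate $\pi_1(\cH,\tilde o)$. This group is free of rank $\#Q$, so they form a basis \cite[Chapter I]{LS}.

By (P), the $\rho(x_f)$, for $f\in Q$, are free under $\tau_\cH$ with laws $\nu_{t_f}$, just as the $x_f$ are under $\tau$. Since $\tilde\ell=\rho(\tilde\ell)$ is the same word $w$ in the $\rho(x_f)$, we obtain $\tau(\ell)=\tau_\cH(\tilde\ell)=\Phi(\ell)$.
\end{proof}

\subsection{Loops of finite length}

\begin{proof}[Proof of Theorem \ref{thm:continuous}]
Let $T$ be the area of $\Sigma$, and let $h^N$ be the continuum Yang--Mills field with group $G_N$. Let $\mathscr G$ be the group of sequences $U=(U_N)_{N\ge2}$, where $U_N$ is a $G_N$-valued random variable on the probability space of $h^N$, taken up to almost sure equality. Give it the distance
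\[
d(U,V)=\sup_N\EE\big[\|U_N-V_N\|_2^2\big]^{1/2}.
\]
It is complete, and translations and inversion are isometries. We check the hypothesis of Theorem \ref{thm:ext} for $H(\gamma)=(h^N_\gamma)_N$.

Let $\gamma$ be a simple piecewise geodesic loop bounding a disc of area $t$. If $t>T/2$, then $d(1,H(\gamma))^2\le4\le8t/T$. If $t\le T/2$, choose a map having this disc as its face $f_0$. Up to conjugation and inversion, $h_\gamma$ is the matrix $x_0$ of \eqref{eq:relation}. By \eqref{eq:law} and Lemma \ref{lem:density}, this matrix has density $Z^{-1}p_t\,\psi_{g,T-t}\le M(T/2)\,p_t$. The standard representation has $\mfc_\alpha\le1$, so
\[
\EE\big[\|1-h^N_\gamma\|_2^2\big]\le M(T/2)\int_G\|1-x\|_2^2\,p_t(x)\,dx\le2M(T/2)\big(1-e^{-t/2}\big)\le M(T/2)\,t .
\]

Thus $H$ extends continuously to paths of finite length. The $N$-th coordinate of the extension is $h^N_\gamma$, since both are limits in probability along piecewise geodesic approximations of $\gamma$. Given $\ell$, choose piecewise geodesic loops $\ell_n\to\ell$ with fixed endpoints. Then
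\[
\sup_N\EE\big[|W_{\ell_n}-W_\ell|\big]\le d\big(H(\ell_n),H(\ell)\big)\to0\qquad\text{as }n\to\infty .
\]
For large $n$, the loop $\ell_n$ is homotopic to $\ell$, and the lifts $\tilde\ell_n$ converge to $\tilde\ell$ with fixed endpoints. So $\Phi(\ell_n)\to\Phi(\ell)$, trivially if $\ell$ is not contractible and by continuity of the planar master field otherwise. Each $\ell_n$ is traced in a map, and Theorem \ref{thm:discrete} gives
\[
\limsup_{N\to\infty}\EE\big[|W_\ell-\Phi(\ell)|\big]\le d\big(H(\ell_n),H(\ell)\big)+|\Phi(\ell_n)-\Phi(\ell)| .
\]
The right-hand side tends to zero as $n\to\infty$.
\end{proof}

\end{document}
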